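# A short proof of the Pilgrim–Thurston theorem on conformal dimension and graph energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pilgrim and D. Thurston proved that the asymptotic $q$-conformal energy of a recurrent, forward-expanding virtual graph endomorphism equals $1$ when $q$ is the Ahlfors-regular conformal dimension of its limit space. We give a short, self-contained proof. A graph map of small energy yields an Ahlfors-regular metric by an explicit formula, and an Ahlfors-regular metric yields graph maps of small energy by sampling one Lipschitz function. The proof uses no combinatorial modulus, curve families, duality theorem for graph energies, or self-similar groups.

## 1. Introduction

Let $G_0$ be a finite connected graph with a length metric. A *virtual endomorphism* is a pair of maps $\pi,\phi\colon G_1\to G_0$, where $\pi$ is a covering of finite degree $k$ and $G_1$ carries the lifted metric. It is *recurrent* if $G_1$ is connected and $\phi$ is surjective on fundamental groups. It is *forward-expanding* if $\phi$ is $\lambda$-Lipschitz for some $0<\lambda<1$. As in [PT, §3.1] we assume $k\ge2$; otherwise the limit space is a point.

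Such a pair has a limit space $J$ and asymptotic energies $\overline E^q=\overline E^q[\pi,\phi]$. All definitions are recalled below.

**Theorem.** *Let $(\pi,\phi)$ be a recurrent, forward-expanding virtual graph endomorphism, and let $\alpha=\operatorname{ARCdim}J$. Then $1\le\alpha<\infty$ and*
$$\overline E^{\alpha}=1.$$
*Moreover, for $1\le q<\infty$, we have $\overline E^q<1$ if and only if $q>\alpha$.*

Writing $\{q:\overline E^q=1\}=[q_*,q^*]$, the first assertion says $q_*\le\alpha\le q^*$. This is the main theorem of Pilgrim and Thurston [PT, Theorem A]. The second assertion adds that $\alpha=q^*$. We do not address their conjecture that $q_*=q^*$.

### Previous proofs

The proof in [PT] rests on two substantial theorems. One is the theorem of Carrasco Piaggio [C] and Keith–Kleiner that conformal dimension is a critical exponent for combinatorial modulus; see [Mu, ESS] for later treatments. The other is Thurston's duality between graph energies and the stretching of weighted multicurves [T1, Theorem 6]. To connect them, [PT] develops approximate path lifting, local connectivity of $J$, homotopy sections into $J$, and several comparisons of moduli.

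Nekrashevych recently gave a second route, in the much greater generality of contracting self-similar groups. In [N2] he defines combinatorial moduli of Schreier graphs, with growth rate $\theta_p$, and proves a version of Carrasco Piaggio's theorem: the conformal dimension is $\inf\{p:\theta_p<1\}$. In [N3] he identifies $\theta_p$ with the growth rates of $\ell^p$-contraction coefficients and of discrete Dirichlet energies. Up to the comparison of energies in Lemma 3 below, this contains the equality $\alpha=q^*$, so we do not claim that equality as new.

### What is new

The contribution is the proof. Both earlier routes pass from energy to modulus and then from modulus to dimension. We pass directly between maps and metrics, by means of two devices.

1. **A formula for the metric** (Proposition 5). Constructions such as that of [C] define distance as an infimum over chains, and must then rule out shortcuts across many scales. We define it as a supremum of explicit pseudometrics, one for each approximating graph, and estimate it in three lines. This replaces the modulus theorems of [C] and [N2].
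2. **Collapsing half of each edge** (Lemma 3). The conformal energy is the supremum of a function on $G_0$. Collapsing the set where that function is large bounds the optimal supremum by the optimal integral. This removes the need for the duality theorem of [T1].

The other ideas are known. Lemmas 1 and 2 are standard facts, proved here for completeness. The Lipschitz test function in §4 is the usual way to bound capacity by dimension; compare [MNZ]. Products of weights, and the associated Gibbs measures, appear in [C, N1, N2]. The hypothesis of Proposition 5 is close to the $\ell^p$-contraction condition of [N3], and its normalization is that of Keane's $g$-measures [K].

Beyond textbook facts we quote only two things, both concerning definitions. The limit defining $\overline E^q$ exists and is an infimum, and the dynamics is a local similarity in a visual metric.

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the level $n$ and of the points involved. We write $A\asymp B$ if $A\lesssim B\lesssim A$.

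## 2. The limit space and its conformal dimension

### The graphs

For $n\geq1$ let
$$G_n=\{(z_1,\dots,z_n)\in G_1^{\,n}:\pi(z_i)=\phi(z_{i+1})\text{ for }1\le i<n\}.$$
The limit space $J$ consists of the infinite sequences satisfying the same condition, and $f\colon J\to J$ is the shift.

Let $\pi_n,\phi_n\colon G_{n+1}\to G_n$ delete the first and the last coordinate respectively, with $\pi_0=\pi$ and $\phi_0=\phi$. Their composites $G_n\to G_0$ are $\pi^n(z)=\pi(z_n)$ and $\phi^n(z)=\phi(z_1)$. The space $J$ is the inverse limit of the maps $\phi_n$, with projections $p_n\colon J\to G_n$.

The maps $\pi_n$ and $f$ are pullbacks of $\pi$, so they are coverings of degree $k$. Give $G_n$ the graph structure and length metric lifted by $\pi^n$. The map $\phi_n$ is the pullback of $\phi$ to this cover. Hence, by induction, $G_n$ is connected, and $\phi_n$ is $\lambda$-Lipschitz and surjective on fundamental groups. In particular $J$ is compact and connected, and it has more than one point because $k\ge2$.

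Put $D=\operatorname{diam}G_0$. We use two immediate facts.

- **(F1)** For $w\in J$, the projection $p_n$ maps $f^{-n}(w)$ bijectively onto the fibre of $\pi^n$ over $p_0(w)$.
- **(F2)** Every closed $D$-ball in $G_n$ meets every fibre of $\pi^n$. A ball of any fixed radius meets a bounded number of edges, and contains a bounded number of points of each fibre, uniformly in $n$.

### The gauge

Write $|x-y|_n$ for the distance in $G_n$ between $p_nx$ and $p_ny$, so that $|x-y|_n\le\lambda|x-y|_{n+1}$. Define
$$m(x,y)=\sup\{n\ge0:|x-y|_n\le D\}$$
and
$$U_n(x)=\{y:m(x,y)\ge n\}=\{y:|x-y|_n\le D\}.$$

Call a function $\ell\colon J\times J\to\mathbb R\cup\{\infty\}$ a *depth function for $f$* if:

- **(a)** $\ell$ is infinite on the diagonal, tends to infinity at the diagonal, and is bounded outside each neighbourhood of it;
- **(b)** $\ell(fx,fy)=\ell(x,y)-1$ on some neighbourhood of the diagonal.

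**Lemma 1.** *The function $m$ is a depth function, and any two depth functions differ by a bounded amount off the diagonal.*

*Proof.* The sets $\{m\ge n\}$ are compact neighbourhoods of the diagonal which decrease to it. This gives (a).

For (b), let $n=m(x,y)$ be large and finite. Then $|fx-fy|_{n-1}\le|x-y|_n\le D$. Suppose that also $|fx-fy|_n\le D$. Lifting a shortest path through $\pi_n$ gives a point $y'=(y_1',y_2,y_3,\dots)\in J$ with $|x-y'|_{n+1}\le D$. Thus $y'\ne y$. So $y_1$ and $y_1'$ are distinct points of one fibre of $\pi$, at distance at most $2D\lambda^{n-1}$. This is impossible for large $n$, and (b) follows.

Given two depth functions, take a neighbourhood $W$ of the diagonal on which both satisfy (b). Depth functions are bounded below, so the orbit of any pair $x\neq y$ eventually leaves $W$. The difference of the two functions is constant along the orbit up to the first exit, and it is bounded outside $W$. ∎

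In [PT], the conformal gauge of $J$ is defined by the visual metrics $d_\varepsilon$ of Haïssinsky and Pilgrim. These induce the topology of $J$. If $f$ is injective on $B(x,4r)$, then it multiplies $d_\varepsilon$ by $e^\varepsilon$ on $B(x,r)$ [HP, Proposition 3.2.3]. So $-\varepsilon^{-1}\log d_\varepsilon$ is a depth function, and $d_\varepsilon\asymp e^{-\varepsilon m}$.

A metric $d$ on $J$ is therefore quasisymmetric to a visual metric exactly when, for some homeomorphism $\eta$ of $[0,\infty)$,
$$\frac{d(x,y)}{d(x,z)}\le\eta\big(2^{\,m(x,z)-m(x,y)}\big)\qquad(y,z\ne x).\tag{1}$$
We work only with (1) from now on. Any metric satisfying it induces the topology of $J$.

A metric is *$Q$-regular* if some Borel measure satisfies $\mu(B(x,t))\asymp t^Q$ for $0<t\le\operatorname{diam}J$. Its Hausdorff dimension is then $Q$. By definition,
$$\operatorname{ARCdim}J=\inf\{Q:\text{some $Q$-regular metric on $J$ satisfies (1)}\}.$$

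By Lemma 1, any depth function may replace $m$ in (1). So $\operatorname{ARCdim}J$ is invariant under topological conjugacy. It is also unchanged on passing to the iterate $(\pi^N,\phi^N)$, whose limit system is $(J,f^N)$, because $m/N$ is a depth function for $f^N$. Invariance under homotopy comes from the next lemma.

**Lemma 2** (Ishii–Smillie [IS]). *If $\psi\colon G_1\to G_0$ is a contraction homotopic to $\phi$, then the limit systems of $(\pi,\phi)$ and $(\pi,\psi)$ are topologically conjugate.*

*Proof.* Let $H_z$ be the track of the homotopy from $\phi(z)$ to $\psi(z)$. Given $x\in J$, consider sequences $(\beta_i)$, where $\beta_i$ is a path in $G_1$ starting at $x_i$, taken up to homotopy rel endpoints. Each $\beta_i$ is a point of the universal cover based at $x_i$. The bounded sequences form a complete space in the supremum metric.

Replace each $\beta_i$ by the $\pi$-lift, starting at $x_i$, of $H_{x_{i+1}}*\psi\beta_{i+1}$. This operation preserves boundedness, by compactness of $G_1$, and it is a contraction because $\psi$ is. So there is a unique bounded sequence with
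$$\pi\beta_i\simeq H_{x_{i+1}}*\psi\beta_{i+1}\quad\text{for all }i.$$
Its endpoints $y_i$ satisfy $\pi(y_i)=\psi(y_{i+1})$. Put $h(x)=y$.

By uniqueness, $h$ commutes with the shifts. It is continuous, since the iterates of the operation, started at constant paths, depend continuously on $x$ and converge uniformly. Finally,
$$H_{x_{i+1}}*\psi\beta_{i+1}\simeq\phi\beta_{i+1}*H_{y_{i+1}},$$
so the reversed paths solve the same problem for $y$ and the reversed homotopy. That homotopy therefore gives an inverse of $h$. ∎

## 3. Conformal energy and the Dirichlet integral

Let $1\le q<\infty$. For a piecewise linear (PL) map $\psi\colon G_n\to G_0$, put
$$\operatorname{Fill}\psi(y)=\sum_{\psi(z)=y}|\psi'(z)|^{q-1}.$$
This is a step function, defined for all but finitely many $y$. For $q=1$ it counts preimages. The energies are
$$E_q(n)=\inf_{\psi\simeq\phi^n}\|\operatorname{Fill}\psi\|_\infty^{1/q},\qquad 
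\overline E^q=\lim_{n\to\infty}E_q(n)^{1/n}=\inf_{n\ge1}E_q(n)^{1/n}.$$
The last equality is Fekete's lemma, since the energy is submultiplicative and is unchanged by lifting to covers [T2, Proposition 5.6]. In [PT], $E_q(n)$ is written $E^q_q[\phi^n]$. Other choices of edge lengths or weights on $G_0$ change it by a bounded factor.

We compare it with
$$I_q(n)=\inf_{\psi\simeq\phi^n}\int_{G_n}|\psi'|^q .$$
In this infimum we may take $\psi$ to have constant speed on each edge, by Jensen's inequality. Below, $|e|$ and $|G_0|$ denote lengths.

**Lemma 3.** *We have $E_q(n)^q\asymp I_q(n)$. Consequently $\overline E^q=\lim_n I_q(n)^{1/(qn)}$, and $\overline E^q<1$ if and only if $I_q(n)\to0$.*

*Proof.* Given a PL map $\psi\simeq\phi^n$, a change of variables gives
$$I:=\int_{G_n}|\psi'|^q=\int_{G_0}\operatorname{Fill}\psi\le|G_0|\,\|\operatorname{Fill}\psi\|_\infty .$$

Conversely, let $A_e$ be the part of an edge $e$ of $G_0$ on which $\operatorname{Fill}\psi\le2I/|e|$. It is a finite union of intervals, of total length at least $|e|/2$ by Markov's inequality. Let $g\colon G_0\to G_0$ map each edge $e$ monotonically onto itself, fixing its ends, collapsing the components of $e\setminus A_e$, and stretching $A_e$ by a constant factor at most $2$.

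Then $g$ is PL and homotopic to the identity. All but finitely many points have exactly one $g$-preimage, and it lies in some $A_e$. Hence $g\circ\psi\simeq\phi^n$ and
$$\|\operatorname{Fill}(g\circ\psi)\|_\infty\le 2^{q-1}\cdot\frac{2I}{\min_e|e|}.\qquad∎$$

## 4. From a metric to maps

**Proposition 4.** *If $q>\operatorname{ARCdim}J$, then $I_q(n)\to0$.*

*Proof.* Take $Q<q$ and a $Q$-regular metric $d$ satisfying (1), with measure $\mu$. By (F1) and (F2), for each vertex $v$ of $G_n$ we can choose $x_v\in J$ with $p_nx_v$ within distance $D$ of $v$. For an edge $e=vw$, put $t_e=d(x_v,x_w)$.

*The sum $\sum_e t_e^q$ tends to zero.* Since $|x_v-x_w|_n\lesssim1$, we have $m(x_v,x_w)\ge n-c$ for a constant $c\geq 0$. In particular $\max_et_e\to0$ as $n\to\infty$.

By (1), every $z\notin U_n(x_v)$ satisfies $t_e\le\eta(2^c)\,d(x_v,z)$. So $U_n(x_v)$ contains the open ball about $x_v$ of radius $t_e/\eta(2^c)$. The sets $U_n(x_v)$, taken once for each edge, have bounded overlap by (F2). Therefore
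$$\sum_et_e^Q\lesssim\sum_{e=vw}\mu(U_n(x_v))\lesssim\mu(J),
\qquad\text{and so}\qquad \sum_et_e^q\lesssim\big(\max_et_e\big)^{q-Q}\to0 .$$

*This sum bounds $I_q(n)$.* Embed $G_0$ piecewise linearly in $\mathbb R^3$. Take a PL retraction $R$ of a compact polyhedral neighbourhood onto $G_0$, and $\varepsilon>0$ such that this neighbourhood contains all points within $2\varepsilon$ of $G_0$. Lipschitz functions are dense in $C(J)$, so there is a $d$-Lipschitz map $u\colon J\to\mathbb R^3$ with $\|u-p_0\|_\infty<\varepsilon$.

Define $u_n\colon G_n\to\mathbb R^3$ by $u_n(v)=u(x_v)$ on vertices, and extend it affinely over edges. For any point $z$ of an edge at $v$, the point $p_0x_v=\phi^n(p_nx_v)$ is within $O(\lambda^n)$ of $\phi^n(z)$. Hence $\|u_n-\phi^n\|_\infty<2\varepsilon$ for large $n$.

Applying $R$ to the straight-line homotopy shows that the PL map $R\circ u_n$ is homotopic to $\phi^n$. Its speed on $e$ is $\lesssim t_e$. Thus $I_q(n)\lesssim\sum_et_e^q\to0$. ∎

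## 5. From a map to a metric

**Proposition 5.** *Suppose that $\phi$ is PL, that $s>0$, and that $\rho\colon G_1\to(0,1)$ is a Lipschitz function with*
$$|\phi'|\le\rho\ \text{ a.e.},\qquad\sum_{\pi(z)=y}\rho(z)^s=1\ \text{ for all }y\in G_0 .$$
*Then $J$ carries an $s$-regular metric satisfying (1).*

*Proof.* Let $0<a\le b<1$ be the minimum and maximum of $\rho$. On $G_n$ define
$$r_n(z)=\rho(z_1)\cdots\rho(z_n),\qquad r_0=1 .$$
The coordinate map $z\mapsto z_i$ is $\lambda^{n-i}$-Lipschitz. Summing a geometric series shows that $\log r_n$ is $L$-Lipschitz, with $L>0$ independent of $n$.

Let $\delta_n$ be the path metric on $G_n$ with length element $Lr_n(z)\,|dz|$. We evaluate $r_n$ and $\delta_n$ at points of $J$ through $p_n$. For $x,y\in J$ and $t=|x-y|_n$ we have
$$|r_n(x)-r_n(y)|\le\delta_n(x,y),\tag{2}$$
$$(1-e^{-Lt})\,r_n(x)\le\delta_n(x,y)\le(e^{Lt}-1)\,r_n(x),\tag{3}$$
$$\delta_n(x,y)\le\delta_{n+1}(x,y).\tag{4}$$
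Inequality (2) holds because $|r_n'|\le Lr_n$. For (3), integrate the bounds $e^{-L\tau}r_n(x)\le r_n\le e^{L\tau}r_n(x)$, valid at time $\tau$ on any unit-speed path from $p_nx$. For (4), note that $\phi_n$ does not increase weighted length, since
$$r_n(\phi_nz)\,|\phi_n'(z)|=r_n(\phi_nz)\,|\phi'(z_{n+1})|\le r_{n+1}(z).$$

*The metric.* Define
$$\boxed{\,d(x,y)=\sup_{n\ge0}\ \min\{\delta_n(x,y),\ r_n(x)+r_n(y)\}.\,}$$
Each term is a pseudometric. The only nontrivial case of the triangle inequality is $r_n(x)+r_n(z)\le\delta_n(x,y)+r_n(y)+r_n(z)$, which follows from (2).

Let $x\ne y$ and $m=m(x,y)$, so that $|x-y|_m\le D<|x-y|_{m+1}$.

- The terms with $n\le m$ are at most $\delta_m(x,y)\le e^{LD}r_m(x)$, by (4) and (3).
- The terms with $n>m$ are at most $r_m(x)+r_m(y)\le(1+e^{LD})\,r_m(x)$.
- The term with $n=m+1$ is at least $(1-e^{-LD})\,a\,r_m(x)$, by (3).

So $d$ is a metric, and for some constant $C$,
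$$C^{-1}r_{m(x,y)}(x)\le d(x,y)\le C\,r_{m(x,y)}(x).\tag{5}$$
With $j=m(x,y)-m(x,z)$, this gives $d(x,y)/d(x,z)\le C^2\max(a^j,b^j)$. Hence (1) holds.

*The measure.* The operator
$$Pg(w)=\sum_{f(y)=w}\rho(y_1)^sg(y)$$
on $C(J)$ is positive, and $P1=1$. So there is a probability measure $\mu$ with $P^*\mu=\mu$: take a weak limit point of the Cesàro averages of $(P^*)^n\nu$, for any probability measure $\nu$. Iterating the invariance gives
$$\mu(U_n(x))=\int_J\ \sum_{y\in U_n(x)\cap f^{-n}(w)}r_n(y)^s\ d\mu(w).$$
By (F1) and (F2), the sum is nonempty and has boundedly many terms. Each term is comparable to $r_n(x)^s$, since $|x-y|_n\le D$. Thus
$$\mu(U_n(x))\asymp r_n(x)^s.\tag{6}$$

Let $0<t\le\operatorname{diam}(J,d)$, so that $t\le C$. Let $i$ be the least index with $r_i(x)<t/C$, and $j$ the least index with $r_j(x)<Ct$. By (5),
$$U_i(x)\subset B(x,t)\subset U_j(x).$$
Here $i\ge1$, so $r_i(x)\ge at/C$ by minimality. Now (6) gives $\mu(B(x,t))\asymp t^s$. ∎

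**Proposition 6.** *If $I_q(n)\to0$, then $\operatorname{ARCdim}J<q$.*

*Proof.* Let $\psi\simeq\phi^N$ be a PL map with constant speed $\sigma_e$ on each edge $e$ of $G_N$. The function
$$\rho_0(z)=\max_e\ \sigma_e\max\{0,\,1-\operatorname{dist}(z,e)\}$$
on $G_N$ is Lipschitz, and $\rho_0\ge|\psi'|$. By (F2),
$$\sum_{\pi^N(z)=y}\rho_0(z)^q\lesssim\sum_e\sigma_e^q\lesssim\int_{G_N}|\psi'|^q,$$
with constants independent of $N$, $\psi$ and $y$. By hypothesis, we can fix $N\ge1$ and $\psi$ so that the left side is at most $1/2$ for all $y$.

By compactness, there are $\tau>0$ and $0<s<q$ such that
$$S(y):=\sum_{\pi^N(z)=y}(\rho_0(z)+\tau)^s\le1\quad\text{for all }y\in G_0 .$$
The function $S$ is positive and Lipschitz. Put
$$\rho=\frac{\rho_0+\tau}{(S\circ\pi^N)^{1/s}} .$$
Then $\rho$ is positive and Lipschitz, $\rho\ge|\psi'|$, and $\rho^s$ sums to $1$ over each fibre of $\pi^N$. Every fibre has at least two points, so $\max\rho<1$. In particular $\psi$ is a contraction.

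The pair $(\pi^N,\psi)$ is therefore recurrent and forward-expanding, and it satisfies the hypotheses of Proposition 5. Its limit space has Ahlfors-regular conformal dimension at most $s$. By Lemma 2, its limit system is conjugate to $(J,f^N)$. The invariance established in §2 gives $\operatorname{ARCdim}J\le s<q$. ∎

## 6. Proof of the theorem

Lemma 3 and Propositions 4 and 6 show that, for $1\le q<\infty$,
$$\overline E^q<1\iff I_q(n)\to0\iff q>\alpha .$$

Since $J$ is connected and has more than one point, every compatible metric has Hausdorff dimension at least $1$. So $\alpha\ge1$.

Pulling $\phi^n$ tight on each edge gives a PL map of speed at most $\lambda^n$. Thus $I_q(n)\le|G_0|\,k^n\lambda^{qn}$, which tends to zero when $q$ is large. So $\alpha<\infty$.

Taking $q=\alpha$ in the equivalence gives $\overline E^\alpha\ge1$. For $q>\alpha$, Hölder's inequality on $G_n$ gives
$$I_\alpha(n)^{1/\alpha}\le\big(|G_0|\,k^n\big)^{1/\alpha-1/q}\,I_q(n)^{1/q}.$$
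By Lemma 3,
$$\overline E^\alpha\le k^{1/\alpha-1/q}\,\overline E^q<k^{1/\alpha-1/q}.$$
Letting $q$ decrease to $\alpha$ gives $\overline E^\alpha\le1$. Hence $\overline E^\alpha=1$. ∎

**Remark.** In [PT, §6] the result is also stated under the weaker hypothesis $\overline E^\infty<1$, which says that some $\phi^N$ is homotopic to a contraction $\psi$. The limit space is then that of $(\pi^N,\psi)$, whose asymptotic energies are the $N$th powers of those of $(\pi,\phi)$. That case follows by applying the theorem to $(\pi^N,\psi)$.

## References

[C] M. Carrasco Piaggio, *On the conformal gauge of a compact metric space*, Ann. Sci. Éc. Norm. Supér. 46 (2013); arXiv:1204.3309.

[ESS] B. Esmayli, R. Schardine and N. Shanmugalingam, *On Carrasco Piaggio's theorem connecting combinatorial modulus and Ahlfors regular conformal dimension*, arXiv:2412.05549.

[HP] P. Haïssinsky and K. M. Pilgrim, *Coarse expanding conformal dynamics*, Astérisque 325 (2009).

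[IS] Y. Ishii and J. Smillie, *Homotopy shadowing*, Amer. J. Math. 132 (2010).

[K] M. Keane, *Strongly mixing $g$-measures*, Invent. Math. 16 (1972).

[MNZ] N. Matte Bon, V. Nekrashevych and T. Zheng, *Liouville property for groups and conformal dimension*, arXiv:2305.14545.

[Mu] M. Murugan, *Conformal Assouad dimension as the critical exponent for combinatorial modulus*, arXiv:2209.01187.

[N1] V. Nekrashevych, *Hyperbolic groupoids: metric and measure*, arXiv:1109.4338.

[N2] V. Nekrashevych, *Conformal dimension and self-similar groups*, arXiv:2610.19260.

[N3] V. Nekrashevych, *Polytopal substitutions and conformal dimension*, arXiv:2610.31530.

[PT] K. M. Pilgrim and D. P. Thurston, *Ahlfors-regular conformal dimension and energies of graph maps*, arXiv:2112.09041.

[T1] D. P. Thurston, *Elastic graphs*, Forum Math. Sigma 7 (2019).

[T2] D. P. Thurston, *A positive characterization of rational maps*, Ann. of Math. 192 (2020).
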